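\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conv}{Conventions and notation}
\newtheorem*{org}{Organization}

\renewcommand{\AA}{\mathcal{A}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\TTT}{\mathsf{T}}
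\newcommand{\LL}{\mathsf{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\ice}{\mathsf{ice}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\wide}{\mathsf{wide}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\DeclareMathOperator{\Hasse}{\mathsf{Hasse}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\wttilt}{\mathsf{w}\tau\mathsf{-tilt}}

\begin{document}
\title{ICE-closed subcategories, polytopes and shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Hasse quiver of the lattice of ICE-closed subcategories of an arbitrary abelian length category. For a $\tau$-tilting finite algebra, we classify ICE-closed subcategories by the faces of the stability cones of wide subcategories, so that they form a disjoint union of face lattices of convex polytopes. It follows that at least $|M|$ Hasse arrows start at a wide $\tau$-tilting module $M$, and that there can be exponentially many. The number is always $|M|$ if and only if all stability cones are simplicial. Using the same polytopes, we prove that the lattice of wide subcategories of every $\tau$-tilting finite algebra is shellable, and that its M\"obius function counts wide $\tau$-tilting modules.
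\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
A subcategory of an abelian category is \emph{ICE-closed} if it is closed under images, cokernels and extensions. This notion includes both torsion classes and wide subcategories. Enomoto and Sakai \cite{ES} proved that every ICE-closed subcategory of a length category is a torsion class in a wide subcategory. Under a finiteness condition, they classified these subcategories by \emph{wide $\tau$-tilting modules}, extending the bijection of Adachi--Iyama--Reiten \cite{AIR}.

The other half of $\tau$-tilting theory is mutation, which describes the Hasse quiver of functorially finite torsion classes. Enomoto and Sakai extended it in the hereditary case, where exactly $|M|$ arrows start at each wide $\tau$-tilting module $M$. They left two problems open:
\begin{itemize}
\item \cite[Question 6.5]{ES} Determine the algebras for which this count holds.
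\item \cite[Question 6.7]{ES} Interpret the Hasse arrows between ICE-closed subcategories in general.
\end{itemize}

A third problem concerns the lattice of wide subcategories. For Dynkin quivers it is the lattice of noncrossing partitions \cite{IT}, and for their preprojective algebras it is Reading's shard intersection order \cite{Rea,Tho}. Shellability was proved for noncrossing partitions by Athanasiadis--Brady--Watt \cite{ABW}, for shard intersection orders of classical types by Bancroft \cite{Ban} and Petersen \cite{Pet}, and for representation-directed algebras by Barnard--Hanson \cite{BH}. These proofs construct EL-labelings from features of the class at hand. As far as we know, shellability for general $\tau$-tilting finite algebras has been open.

\subsection{Main results}
Our first result answers \cite[Question 6.7]{ES} without any finiteness assumption. We write $\la\CC\ra$ and $\TTT(\CC)$ for the smallest wide subcategory and the smallest torsion class containing $\CC$.

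\begin{theoremi}[= Theorem \ref{thm:arrows}]\label{thm:a}
Let $\CC$ be an ICE-closed subcategory of an abelian length category $\AA$. The arrows $\CC\to\DD$ in $\Hasse(\ice\AA)$ are precisely the following.
\begin{enumerate}
\item[\upshape(I)] The arrows $\CC\to\DD$ in $\Hasse(\tors\la\CC\ra)$.
\item[\upshape(II)] One arrow for each maximal proper Serre subcategory $\DD$ of the exact category $\CC$ which satisfies $\TTT(\DD)=\TTT(\CC)$.
\end{enumerate}
\end{theoremi}

Now let $\Lambda$ be a $\tau$-tilting finite algebra. The \emph{stability cone} $\Theta(\WW)$ of a wide subcategory $\WW$ consists of the linear forms $\theta$ on the Grothendieck group for which all modules in $\WW$ are $\theta$-semistable. It is a polyhedral cone, and its inequalities are read off from the submodules of the simple objects of $\WW$. The faces of these cones classify ICE-closed subcategories.

\begin{theoremi}[= Theorem \ref{thm:faces}]\label{thm:b}
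Let $\Lambda$ be $\tau$-tilting finite. There is a bijection
\[
\{(\WW,F)\mid \WW\in\wide\Lambda,\ F\text{ is a face of }\Theta(\WW)\}\longrightarrow\ice\Lambda
\]
which sends $(\WW,F)$ to $\{X\in\TTT(\WW)\mid \theta(X)=0\text{ for all }\theta\in F\}$. The lattice $\ice\Lambda$ is the disjoint union of its intervals $[\WW,\TTT(\WW)]$, and each of them is the face lattice of a convex polytope.
\end{theoremi}

The arrows of type (II) are the covering relations in these face lattices. Thus they are indexed by extreme rays of a cone, and not by direct summands of a module. This answers \cite[Question 6.5]{ES} for $\tau$-tilting finite algebras. We call a cone \emph{simplicial} if it is so modulo its largest linear subspace.

\begin{theoremi}[= Corollary \ref{cor:count}, Theorem \ref{thm:simplicial}]\label{thm:c}
Let $\Lambda$ be $\tau$-tilting finite. At least $|M|$ arrows start at each $M$ in $\Hasse(\wttilt\Lambda)$, and there are at least as many basic wide $\tau$-tilting modules as basic $\tau$-rigid modules. Moreover, the following are equivalent.
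\begin{enumerate}
\item Exactly $|M|$ arrows start at each $M\in\wttilt\Lambda$.
\item The cone $\Theta(\WW)$ is simplicial for each $\WW\in\wide\Lambda$.
\item The numbers of basic wide $\tau$-tilting modules and basic $\tau$-rigid modules are equal.
\end{enumerate}
\end{theoremi}

These conditions pass to factor algebras, and they hold if the radical has square zero. They fail for a commutative square, and a module with $m+3$ indecomposable summands can be the source of $2^m+2$ arrows (Section \ref{sec:ex}). We do not settle \cite[Question 6.5]{ES} for $\tau$-tilting infinite algebras. There even the lower bound fails, see Example \ref{ex:inf}.

Finally, we assemble shellings of the polytopes in Theorem \ref{thm:b} into a shelling of $\wide\Lambda$.

\begin{theoremi}[= Theorem \ref{thm:shell}, Corollary \ref{cor:mobius}]\label{thm:d}
Let $\Lambda$ be $\tau$-tilting finite with $n$ simple modules. Then $\wide\Lambda$ is CL-shellable, hence Cohen--Macaulay. If $n\geq2$, its proper part is homotopy equivalent to a wedge of $(n-2)$-spheres, one for each basic $\tau$-tilting module. Its M\"obius function $\mu$ satisfies
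\[
\sum_{\WW\in\wide\Lambda}\mu(0,\WW)\,x^{\rk\WW}=\sum_{M\in\wttilt\Lambda}(-x)^{|M|}.
\]
\end{theoremi}

This gives a uniform proof that shard intersection orders of finite Weyl groups are shellable, including the exceptional types. Note that CL-shellability is weaker than the EL-shellability obtained in the special cases above.

Stability cones originate in King's work \cite{King}. Their relation to $\tau$-tilting theory and to shards is developed in \cite{BST,Yur,Tho,Miz2}. Our proofs factor an inclusion of wide subcategories into a sincere inclusion and a Serre inclusion. For noncrossing partitions, the corresponding two orders were studied by Biane and Josuat-Verg\`es \cite{BJ}.

\begin{org}
Section \ref{sec:pre} recalls known results and determines the faces of stability cones. Theorem \ref{thm:a} is proved in Section \ref{sec:arrows}, Theorems \ref{thm:b} and \ref{thm:c} in Section \ref{sec:faces}, and Theorem \ref{thm:d} in Section \ref{sec:shell}. Section \ref{sec:ex} contains examples.
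\end{org}

\begin{conv}
The letter $\AA$ denotes a skeletally small abelian length category, and $\Lambda$ a basic finite-dimensional algebra over a field with $n$ simple modules. Modules are finitely generated right modules and are counted up to isomorphism. The number of non-isomorphic indecomposable summands of $M$ is $|M|$. Subcategories are full, contain $0$ and are closed under isomorphisms. We write $\tors\AA$, $\wide\AA$ and $\ice\AA$ for the lattices of torsion classes, wide subcategories and ICE-closed subcategories, and replace $\AA$ by $\Lambda$ if $\AA=\md\Lambda$. A Hasse arrow $p\to q$ means that $p$ covers $q$. Faces of a cone are non-empty and include the cone itself.
\end{conv}

\section{Preliminaries on wide subcategories and stability cones}\label{sec:pre}
\subsection{Wide subcategories}
A \emph{brick} is an object whose endomorphism ring is a division ring, and a \emph{semibrick} is a set of pairwise $\Hom$-orthogonal bricks. Wide subcategories $\WW$ correspond bijectively to semibricks $\SS$ \cite[1.2]{Rin}. Here $\SS=\simp\WW$ is the set of simple objects of $\WW$, and $\WW=\Filt\SS$ is the extension closure of $\SS$. We put $\rk\WW:=\#\simp\WW$.

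A subcategory $\DD$ of an extension-closed subcategory $\CC$ is \emph{Serre in $\CC$} if, for each exact sequence $0\to X\to Y\to Z\to0$ with terms in $\CC$, we have $Y\in\DD$ exactly when $X,Z\in\DD$. If $\CC$ is contained in a wide subcategory $\XX$, its \emph{Serre closure in $\XX$} is the smallest Serre subcategory of $\XX$ containing it. We call $\CC$ \emph{sincere in $\XX$} if this closure is $\XX$.

\begin{theorem}[{\cite[Lemma 2.2, Theorem 4.3, Proposition 6.3]{ES}}]\label{thm:es}
The following hold in $\AA$.
\begin{enumerate}
\item Torsion classes in wide subcategories are ICE-closed. Each ICE-closed subcategory $\CC$ is a sincere torsion class in exactly one wide subcategory, namely $\la\CC\ra$.
\item For $\XX\in\wide\AA$, each arrow in $\Hasse(\tors\XX)$ is an arrow in $\Hasse(\ice\AA)$.
\end{enumerate}
\end{theorem}

We also need the following variant of a step in the proof of \cite[Proposition 3.1]{ES}.

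\begin{lemma}\label{lem:sub}
Let $\DD$ be a torsion class in a wide subcategory $\XX$. If $X\in\TTT(\DD)$ is a subobject of some $Y\in\XX$, then $X\in\DD$. In particular, $\TTT(\DD)\cap\XX=\DD$.
\end{lemma}
\begin{proof}
We use induction on the length of $X$, and may assume $X\neq0$. Since $\TTT(\DD)={}^\perp(\DD^\perp)$, there is a non-zero map $D\to X$ with $D\in\DD$. Its image $I$ is the image of a map $D\to Y$ in $\XX$, so $I\in\DD$. Now $X/I\in\TTT(\DD)$ is a subobject of $Y/I\in\XX$. Hence $X/I\in\DD$, and so $X\in\DD$.
\end{proof}

\subsection{Stability cones}
Put $V:=\Hom_{\mathbb Z}(K_0(\md\Lambda),\mathbb R)$. For $\theta\in V$, a module $X$ is \emph{$\theta$-semistable} if $\theta(X)=0$ and $\theta(L)\leq0$ for all submodules $L$. It is \emph{$\theta$-stable} if in addition $X\neq0$ and $\theta(L)<0$ for $0\neq L\subsetneq X$. The $\theta$-semistable modules form a wide subcategory $\WW_\theta$, whose simple objects are the $\theta$-stable modules \cite{King}. A submodule $L$ of a module in $\WW_\theta$ lies in $\WW_\theta$ if and only if $\theta(L)=0$.

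\emph{In the rest of this section, $\Lambda$ is $\tau$-tilting finite.} Equivalently, it has finitely many bricks \cite[Theorem 4.2]{DIJ}. We use the following known facts.

\begin{theorem}\label{thm:known}
Let $\Lambda$ be $\tau$-tilting finite.
\begin{enumerate}
\item \cite[Lemma 4.7, Proposition 4.20]{ES} Each wide subcategory is equivalent to the module category of a $\tau$-tilting finite algebra.
\item \cite[Corollary 3.11]{MS} The map $\TTT\colon\wide\Lambda\to\tors\Lambda$ is bijective.
\item \cite{Yur} Each wide subcategory equals $\WW_\theta$ for some $\theta\in V$.
\item \cite[Theorem 4.13, Propositions 4.14, 4.20]{ES} Taking the basic $\mathrm{Ext}$-progenerator $P(\CC)$ is a bijection from $\ice\Lambda$ to the set $\wttilt\Lambda$ of basic wide $\tau$-tilting modules. The module $P(\CC)$ is $\tau$-tilting in $\la\CC\ra$, so $|P(\CC)|=\rk\la\CC\ra$.
\end{enumerate}
\end{theorem}

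The order on $\wttilt\Lambda$ is the one transported along the bijection in (4).

\begin{definition}
The \emph{stability cone} of $\WW\in\wide\Lambda$ is $\Theta(\WW):=\{\theta\in V\mid\WW\subseteq\WW_\theta\}$.
\end{definition}

If $S$ denotes the direct sum of the simple objects of $\WW$, then
\begin{equation}\label{eq:cone}
\Theta(\WW)=\{\theta\in V\mid\theta(S)=0\text{ and }\theta(L)\leq0\text{ for all }L\subseteq S\}.
\end{equation}
The submodules of $S$ have finitely many classes in $K_0(\md\Lambda)$, so this cone is polyhedral. The next lemma is essentially known, see \cite{BST,Miz2}.

\begin{lemma}\label{lem:cone}
Let $\WW,\XX\in\wide\Lambda$.
\begin{enumerate}
\item $\WW\subseteq\XX$ holds if and only if $\Theta(\XX)\subseteq\Theta(\WW)$.
\item The span of $\Theta(\WW)$ is $H:=\{\theta\mid\theta(\WW)=0\}$. Its relative interior consists of those $\theta$ for which all simple objects of $\WW$ are $\theta$-stable.
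\item $\dim\Theta(\WW)=n-\rk\WW$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ``only if'' part is clear. For the converse, choose $\theta$ with $\XX=\WW_\theta$. Then $\theta\in\Theta(\XX)\subseteq\Theta(\WW)$, so $\WW\subseteq\XX$.

(2) Inside $H$, the cone is defined by the finitely many inequalities $\theta(L)\leq0$ for $0\neq L\subsetneq B\in\simp\WW$. All of them are strict at any $\theta$ with $\WW=\WW_\theta$. So the interior of $\Theta(\WW)$ in $H$ is non-empty and is defined by the strict inequalities.

(3) By (2), we must show that the classes of a semibrick are linearly independent. Otherwise, choose a dependent semibrick $\SS$ for which the sum of the squares of the lengths of its members is minimal. Choose $B\in\SS$ whose class lies in the span of $\SS':=\SS\setminus\{B\}$.

By (1) and (2), the cones $\Theta(\Filt\SS)\subsetneq\Theta(\Filt\SS')$ have the same span. Hence some $\theta$ on the relative boundary of the first is in the relative interior of the second. Then the members of $\SS'$ are simple in $\WW_\theta$, while $B$ is a non-simple object of $\WW_\theta$. Let $\SS''$ be the set of composition factors of $B$ in $\WW_\theta$ which are not in $\SS'$. It is non-empty since $B\notin\Filt\SS'$. Therefore the semibrick $\SS'\cup\SS''$ is dependent. Its sum of squares is smaller, which is a contradiction.
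\end{proof}

The following proposition is the basis of Sections \ref{sec:faces} and \ref{sec:shell}. For $\WW\in\wide\Lambda$, put
\[
\LL(\WW):=\{\XX\in\wide\Lambda\mid\WW\subseteq\XX\text{ and }\WW\text{ is sincere in }\XX\}.
\]

\begin{proposition}\label{prop:face}
The map $\XX\mapsto\Theta(\XX)$ is an anti-isomorphism from $\LL(\WW)$ to the lattice of faces of $\Theta(\WW)$. The smallest face corresponds to the Serre closure of $\WW$ in $\md\Lambda$. For $\XX\in\LL(\WW)$, we have $\LL(\XX)=\{\YY\in\LL(\WW)\mid\XX\subseteq\YY\}$.
\end{proposition}
\begin{proof}
For $\theta\in\Theta(\WW)$, let $\XX_\theta\in\LL(\WW)$ be the Serre closure of $\WW$ in $\WW_\theta$. Its simple objects are the composition factors in $\WW_\theta$ of the module $S$ in \eqref{eq:cone}. The smallest face of $\Theta(\WW)$ containing $\theta$ is
\[
F_\theta=\{\eta\in\Theta(\WW)\mid\eta(L)=0\text{ for all }L\subseteq S\text{ with }\theta(L)=0\}.
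\]

We claim $\Theta(\XX_\theta)=F_\theta$. Each $L\subseteq S$ with $\theta(L)=0$ is a subobject of $S$ in $\WW_\theta$, so it lies in $\XX_\theta$. This gives $\Theta(\XX_\theta)\subseteq F_\theta$. Conversely, let $\eta\in F_\theta$, and take a composition series of $S$ in $\WW_\theta$. Its terms are submodules of $S\in\WW_\eta$ on which $\eta$ vanishes. Hence they lie in $\WW_\eta$, and so do the successive quotients. Thus $\XX_\theta\subseteq\WW_\eta$, which proves the claim.

Each face is of the form $F_\theta$. Each $\XX\in\LL(\WW)$ is of the form $\XX_\theta$, as we see by choosing $\theta$ with $\XX=\WW_\theta$. So the first assertion follows from Lemma \ref{lem:cone} (1), and the second is the case $\theta=0$. The last holds because the faces of a face $F$ are the faces of $\Theta(\WW)$ contained in $F$, and a wide subcategory is determined by its cone.
\end{proof}

\section{Characterization of Hasse arrows}\label{sec:arrows}
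In this section, $\AA$ is an arbitrary abelian length category. We begin with the relation between ICE-closed subcategories and Serre subcategories. Compare \cite{KS} for the dual setting.

\begin{lemma}\label{lem:serre}
Each ICE-closed subcategory $\DD$ is Serre in $\TTT(\DD)$. Conversely, each Serre subcategory $\DD$ of an ICE-closed subcategory $\CC$ is ICE-closed.
\end{lemma}
\begin{proof}
Let $\DD$ be ICE-closed, and let $0\to X\to Y\to Z\to0$ be exact with terms in $\TTT(\DD)$ and $Y\in\DD$. Lemma \ref{lem:sub}, applied to $\la\DD\ra$, gives $X\in\DD$. Then $Z\in\DD$, since it is a cokernel of a map in $\DD$.

For the converse, $\DD$ is clearly extension-closed. If $f\colon X\to Y$ is a map in $\DD$, then the exact sequence $0\to\operatorname{Im}f\to Y\to\operatorname{Coker}f\to0$ has its terms in $\CC$. Hence both end terms lie in $\DD$.
\end{proof}

\begin{theorem}\label{thm:arrows}
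Let $\CC\in\ice\AA$ and let $\DD$ be a subcategory of $\CC$. There is an arrow $\CC\to\DD$ in $\Hasse(\ice\AA)$ if and only if one of the following mutually exclusive conditions holds.
\begin{enumerate}
\item[\upshape(I)] There is an arrow $\CC\to\DD$ in $\Hasse(\tors\la\CC\ra)$.
\item[\upshape(II)] $\DD$ is a maximal proper Serre subcategory of $\CC$, and $\TTT(\DD)=\TTT(\CC)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $\TTT(\DD)=\TTT(\CC)$. Then every subcategory between $\DD$ and $\CC$ generates this torsion class. By Lemma \ref{lem:serre}, such a subcategory is ICE-closed if and only if it is Serre in $\CC$. So there is an arrow $\CC\to\DD$ if and only if (II) holds. Condition (I) cannot hold, since Lemma \ref{lem:sub} would give $\DD=\TTT(\DD)\cap\la\CC\ra=\CC$.

Now suppose that $\TTT(\DD)\neq\TTT(\CC)$. Condition (I) gives an arrow by Theorem \ref{thm:es} (2). Conversely, assume that there is an arrow $\CC\to\DD$. The subcategory $\DD':=\TTT(\DD)\cap\la\CC\ra$ is a torsion class in $\la\CC\ra$, so it is ICE-closed. Lemma \ref{lem:sub} gives $\DD\subseteq\DD'\subseteq\CC$, and $\DD'\neq\CC$ since $\CC\not\subseteq\TTT(\DD)$. Hence $\DD=\DD'$. As all torsion classes in $\la\CC\ra$ are ICE-closed, (I) follows.
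\end{proof}

For torsion classes generated by wide subcategories, the arrows of type (I) are easy to count. This is well known, and we include the short argument.

\begin{lemma}\label{lem:typeone}
Let $\WW\in\wide\AA$ and $\TT:=\TTT(\WW)$. The arrows starting at $\TT$ in $\Hasse(\tors\AA)$ are in bijection with $\simp\WW$.
\end{lemma}
\begin{proof}
For $B\in\simp\WW$, the torsion class $\TT\cap{}^\perp B$ contains all simple objects of $\WW$ except $B$. So these classes are properly contained in $\TT$ and pairwise incomparable.

Any torsion class $\UU\subsetneq\TT$ omits some $B\in\simp\WW$. The image of a map $U\to B$ with $U\in\UU$ lies in $\WW$ by Lemma \ref{lem:sub}, so it is $0$ or $B$. It also lies in $\UU$, so it is $0$. Hence $\UU\subseteq\TT\cap{}^\perp B$.
\end{proof}

\section{ICE-closed subcategories and faces of stability cones}\label{sec:faces}
\emph{In this section and the next, $\Lambda$ is $\tau$-tilting finite.}

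\subsection{The classification}
For $\WW\in\wide\Lambda$ and a face $F$ of $\Theta(\WW)$, put
\[
\CC(\WW,F):=\{X\in\TTT(\WW)\mid\theta(X)=0\text{ for all }\theta\in F\}.
\]

\begin{theorem}\label{thm:faces}
The map $(\WW,F)\mapsto\CC(\WW,F)$ is a bijection onto $\ice\Lambda$, and $\CC=\CC(\WW,F)$ satisfies
\[
\TTT(\CC)=\TTT(\WW),\qquad\Theta(\la\CC\ra)=F,\qquad|P(\CC)|=n-\dim F.
\]
For fixed $\WW$, this map is an anti-isomorphism from the face lattice of $\Theta(\WW)$ to the interval $[\WW,\TTT(\WW)]$ of $\ice\Lambda$. In particular, these intervals partition $\ice\Lambda$, and each is the face lattice of a (possibly empty) convex polytope.
\end{theorem}
\begin{proof}
Fix $\WW$ and put $\TT:=\TTT(\WW)$. Let $\mathsf I$ be the set of all $\CC\in\ice\Lambda$ with $\TTT(\CC)=\TT$. By Theorem \ref{thm:known} (2), these sets partition $\ice\Lambda$ as $\WW$ varies. We proceed in three steps.

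\underline{(Step 1): If $\XX\in\LL(\WW)$, then $\TT\cap\XX\in\mathsf I$ and $\la\TT\cap\XX\ra=\XX$.}
Let $\DD$ be the smallest torsion class in $\XX$ containing $\WW$. Then $\WW\subseteq\DD\subseteq\TT\cap\XX$, so $\TTT(\DD)=\TT$. Lemma \ref{lem:sub} gives $\DD=\TT\cap\XX$. Since $\WW$ is sincere in $\XX$, so is $\DD$. Now Theorem \ref{thm:es} (1) applies.

\underline{(Step 2): If $\CC\in\mathsf I$, then $\la\CC\ra\in\LL(\WW)$ and $\CC=\TT\cap\la\CC\ra$.}
By Theorem \ref{thm:known} (1) and (2), there is a wide subcategory $\WW'\subseteq\la\CC\ra$ such that $\CC$ is the smallest torsion class in $\la\CC\ra$ containing $\WW'$. Then $\WW'\subseteq\CC\subseteq\TTT(\WW')$, so $\TTT(\WW')=\TT$ and $\WW'=\WW$. The Serre closure of $\WW$ in $\la\CC\ra$ is a torsion class in $\la\CC\ra$, so it contains $\CC$. It is also wide, so it equals $\la\CC\ra$. Finally, $\CC=\TT\cap\la\CC\ra$ by Lemma \ref{lem:sub}.

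\underline{(Step 3): If $\XX\in\LL(\WW)$, then $\TT\cap\XX=\CC(\WW,\Theta(\XX))$.}
The inclusion $\subseteq$ is clear. For the other one, choose $\theta$ with $\XX=\WW_\theta$, so that $\theta\in\Theta(\XX)$. Each module in $\TT$ is filtered by quotients of modules in $\WW\subseteq\WW_\theta$. Hence $\theta$ is non-negative on $\TT$. If $X\in\TT$ satisfies $\theta(X)=0$, then $\theta(L)=-\theta(X/L)\leq0$ for all $L\subseteq X$. Thus $X\in\XX$.

Steps 1 and 2 give an isomorphism of posets $\LL(\WW)\cong\mathsf I$. They also show that each member of $\mathsf I$ contains $\WW$, so $\mathsf I=[\WW,\TT]$. The bijection and the three formulas now follow from Proposition \ref{prop:face}, Step 3, Lemma \ref{lem:cone} (3) and Theorem \ref{thm:known} (4). The opposite of the face lattice of a polyhedral cone is the face lattice of a polytope by polarity.
\end{proof}

\subsection{The number of arrows}
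For a face $F$ of a polyhedral cone $\Theta\subseteq V$, let $\Theta/F$ be the image of $\Theta$ in $V/\operatorname{span}F$. It is a pointed cone, and its faces correspond to the faces of $\Theta$ containing $F$. Recall that a pointed cone of dimension $d$ has at least $\binom di$ faces of dimension $i$, with equality for all $i$ if it is simplicial. It is simplicial if and only if it has exactly $d$ extreme rays. See \cite[Section 3.1]{Gru}.

\begin{corollary}\label{cor:count}
Let $\CC=\CC(\WW,F)$ and $M=P(\CC)$. The arrows starting at $\CC$ in $\Hasse(\ice\Lambda)$ are
\begin{itemize}
\item $\rk\WW$ arrows of type {\upshape(I)}, and
\item the arrows $\CC\to\CC(\WW,G)$ for the faces $G\supseteq F$ of $\Theta(\WW)$ with $\dim G=\dim F+1$.
\end{itemize}
There are at least $|M|$ of them, and exactly $|M|$ if and only if $\Theta(\WW)/F$ is simplicial.
\end{corollary}
\begin{proof}
By Step 2 above, $\CC$ is the torsion class in $\la\CC\ra$ generated by $\WW$. So Lemma \ref{lem:typeone} counts the arrows of type (I). By Theorem \ref{thm:arrows}, the remaining arrows are those inside the interval $[\WW,\TTT(\WW)]$. By Theorem \ref{thm:faces}, these are as stated, and they correspond to the extreme rays of $\Theta(\WW)/F$. This cone has dimension $(n-\rk\WW)-(n-|M|)=|M|-\rk\WW$.
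\end{proof}

\begin{theorem}\label{thm:simplicial}
For each $j$, there are at least as many basic wide $\tau$-tilting modules $M$ with $|M|=j$ as basic $\tau$-rigid modules $U$ with $|U|=j$. Moreover, the following are equivalent.
\begin{enumerate}
\item Exactly $|M|$ arrows start at each $M$ in $\Hasse(\wttilt\Lambda)$.
\item The cone $\Theta(\WW)$ is simplicial for each $\WW\in\wide\Lambda$.
\item The numbers of basic wide $\tau$-tilting modules and basic $\tau$-rigid modules are equal.
\end{enumerate}
\end{theorem}
\begin{proof}
A cone $\Theta$ is simplicial if and only if all the cones $\Theta/F$ are. So (1) and (2) are equivalent by Corollary \ref{cor:count}.

For the rest, we count both kinds of modules according to the torsion class they generate. Fix $\WW\in\wide\Lambda$ of rank $r$, put $\TT:=\TTT(\WW)$, and let $s$ be the number of simple $\Lambda$-modules occurring as composition factors in $\WW$. By Proposition \ref{prop:face}, the quotient of $\Theta(\WW)$ by its smallest face has dimension $s-r$. By Theorem \ref{thm:faces}, its faces of codimension $i$ correspond to the $\CC\in[\WW,\TT]$ with $|P(\CC)|=r+i$. There are at least $\binom{s-r}{i}$ of them, and equality holds for all $i$ if and only if $\Theta(\WW)$ is simplicial.

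It remains to show that exactly $\binom{s-r}{i}$ basic $\tau$-rigid modules $U$ satisfy $\Fac U=\TT$ and $|U|=r+i$. We use the following facts from \cite[Section 2]{AIR}. The support $\tau$-tilting module $T:=P(\TT)$ has $s$ indecomposable summands, and each basic $\tau$-rigid $U$ with $\Fac U=\TT$ is a summand of $T$. Call an indecomposable summand $X$ of $T$ \emph{essential} if $X\notin\Fac(T/X)$. Then $X\mapsto\Fac(T/X)$ is a bijection from the essential summands to the torsion classes covered by $\TT$.

By Lemma \ref{lem:typeone}, there are $r$ essential summands. If a summand $U$ of $T$ omits an essential $X$, then $\Fac U\subseteq\Fac(T/X)\neq\TT$. Conversely, if $\Fac U\neq\TT$, then $\Fac U\subseteq\Fac(T/X)$ for some essential $X$, so $U$ omits $X$. Thus $\Fac U=\TT$ holds if and only if $U$ contains all essential summands. This gives the required count.
\end{proof}

\section{Shellability of the lattice of wide subcategories}\label{sec:shell}
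\subsection{Covers}
Let $\WW\in\wide\Lambda$ and $\SS:=\simp\WW$. We consider two kinds of wide subcategories of rank $\rk\WW+1$ containing $\WW$.
\begin{itemize}
\item A \emph{sincere cover} of $\WW$ is an atom of $\LL(\WW)$. These correspond to the facets of $\Theta(\WW)$.
\item A \emph{Serre cover} of $\WW$ is a subcategory $\WW[B]:=\Filt(\SS\cup\{B\})$, where $B\notin\SS$ and $\SS\cup\{B\}$ is a semibrick.
\end{itemize}

\begin{lemma}\label{lem:covers}
Let $\WW\subsetneq\YY$ be wide subcategories. If $\WW$ is Serre in $\YY$, then $\YY$ contains a Serre cover of $\WW$ and no sincere cover. Otherwise, $\YY$ contains a sincere cover of $\WW$. Consequently, $\wide\Lambda$ is graded by rank, and the covers of $\WW$ are exactly its sincere covers and Serre covers.
\end{lemma}
\begin{proof}
Suppose that $\WW$ is Serre in $\YY$. Then $\WW[B]\subseteq\YY$ for any $B\in\simp\YY\setminus\simp\WW$. Moreover, $\WW$ is Serre in each wide $\XX$ with $\WW\subsetneq\XX\subseteq\YY$, so it is not sincere in $\XX$. If $\WW$ is not Serre in $\YY$, then its Serre closure in $\YY$ is an element of $\LL(\WW)$ other than $\WW$, and thus contains an atom. Since $\wide\Lambda$ is finite, each strict inclusion can therefore be refined into steps of these two kinds.
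\end{proof}

\subsection{The shelling}
We recall the criterion of Bj\"orner and Wachs \cite[Section 3]{BW}. Let $Q$ be a finite graded poset with least element and greatest element $\hat1$, and suppose that its atoms are totally ordered. For an atom $a$, call an element $y>a$ \emph{early for $a$} if it lies above an atom which precedes $a$. The order is a \emph{recursive atom ordering} if $Q$ has length at most one, or if each atom $a$ satisfies the following conditions.
\begin{enumerate}
\item[(R1)] The interval $[a,\hat1]$ has a recursive atom ordering in which the early covers of $a$ come first.
\item[(R2)] Each early element is greater than or equal to an early cover of $a$.
\end{enumerate}
Such an ordering exists if and only if $Q$ is CL-shellable. In this case $Q$ is Cohen--Macaulay, and each open interval $(p,q)$ with $[p,q]$ of length $r\geq2$ is homotopy equivalent to a wedge of $|\mu(p,q)|$ spheres of dimension $r-2$. Face lattices of polytopes have recursive atom orderings \cite[Section 4]{BW}, by the theorem of Bruggesser and Mani \cite{BM}. Hence so does each $\LL(\WW)$, by Proposition \ref{prop:face}.

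Fix a total order $\prec$ on the bricks in which shorter modules come first. We call an ordering of the covers of $\WW$ \emph{admissible} if it begins with the sincere covers, arranged in a recursive atom ordering of $\LL(\WW)$, and continues with the Serre covers $\WW[B]$ in increasing order of $B$.

\begin{theorem}\label{thm:shell}
For each $\WW\in\wide\Lambda$, every admissible ordering of the covers of $\WW$ is a recursive atom ordering of the interval $[\WW,\md\Lambda]$ in $\wide\Lambda$. In particular, $\wide\Lambda$ is CL-shellable.
\end{theorem}
\begin{proof}
We use descending induction on $\rk\WW$, the case $\rk\WW\geq n-1$ being trivial. Let $\XX$ be a cover of $\WW$. Below, ``early'' means early for $\XX$. By induction, (R1) follows once we find an admissible ordering of the covers of $\XX$ in which the early ones come first.

\underline{(Case 1): $\XX$ is a sincere cover.}
Let $\YY\supsetneq\XX$ be early. Then $\YY$ contains a cover $\XX'$ of $\WW$ which precedes $\XX$, and $\XX'$ is again a sincere cover. Let $\YY'\in\LL(\WW)$ be the Serre closure of $\WW$ in $\YY$. Since $\YY'\cap\XX$ is Serre in $\XX$ and contains $\WW$, we have $\XX\subseteq\YY'$. Likewise $\XX'\subseteq\YY'$. By (R2) for $\LL(\WW)$, the subcategory $\YY'$ contains an early cover of $\XX$ which belongs to $\LL(\WW)$. This proves (R2). It also shows that all early covers of $\XX$ belong to $\LL(\WW)$.

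By Proposition \ref{prop:face}, $\LL(\XX)$ is the interval of $\LL(\WW)$ above $\XX$. So (R1) for $\LL(\WW)$ provides a recursive atom ordering of $\LL(\XX)$ which begins with the early covers. Appending the Serre covers of $\XX$ gives the required admissible ordering.

\underline{(Case 2): $\XX=\WW[B]$ is a Serre cover.}
Put $\SS:=\simp\WW$ and let $\YY\supsetneq\XX$. We claim the following.
\begin{enumerate}
\item[(a)] If $\XX$ is not Serre in $\YY$, then $\YY$ is early.
\item[(b)] If $\XX$ is Serre in $\YY$, then $\YY$ is early if and only if some $B'\in\simp\YY\setminus\SS$ satisfies $B'\prec B$.
\end{enumerate}

We prove (a). If $\WW$ is not Serre in $\YY$, then $\YY$ contains a sincere cover of $\WW$ by Lemma \ref{lem:covers}, and this cover precedes $\XX$. Otherwise all members of $\SS$ are simple in $\YY$, so $B$ is not. Since $B\notin\WW$, it has a composition factor $B'\notin\SS$ in $\YY$. This module is shorter than $B$, so $\WW[B']\subseteq\YY$ precedes $\XX$.

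In (b), the ``if'' part holds because $\WW[B']\subseteq\YY$. Conversely, let $\YY$ be early. Since $\WW$ is Serre in $\YY$, Lemma \ref{lem:covers} shows that $\YY$ contains a Serre cover $\WW[B'']$ with $B''\prec B$. Take a composition factor $B'\notin\SS$ of $B''$ in $\YY$. Then $B'\preceq B''\prec B$.

By (a) and (b), the early covers of $\XX$ are all its sincere covers together with the Serre covers $\XX[B']$ with $B'\prec B$. They form an initial segment of every admissible ordering, which gives (R1). For (R2), let $\YY$ be early. If $\XX$ is not Serre in $\YY$, then $\YY$ contains a sincere cover of $\XX$ by Lemma \ref{lem:covers}. Otherwise, (b) shows that $\YY$ contains some $\XX[B']$ with $B'\prec B$. In both cases this cover is early.
\end{proof}

The number of spheres is determined by Theorem \ref{thm:faces} and Euler's relation.

\begin{corollary}\label{cor:mobius}
For $\XX\in\wide\Lambda$, let $t(\XX)$ be the number of basic $\tau$-tilting modules in $\XX$. Then $\mu(0,\XX)=(-1)^{\rk\XX}t(\XX)$. Consequently,
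\[
\sum_{\XX\in\wide\Lambda}\mu(0,\XX)\,x^{\rk\XX}=\sum_{M\in\wttilt\Lambda}(-x)^{|M|}.
\]
If $\rk\XX\geq2$, the open interval $(0,\XX)$ is homotopy equivalent to a wedge of $t(\XX)$ spheres of dimension $\rk\XX-2$.
\end{corollary}
\begin{proof}
The number $t(\XX)$ counts the sincere torsion classes in $\XX$ \cite[Corollary 2.8]{AIR}, that is, the $\CC\in\ice\Lambda$ with $\la\CC\ra=\XX$. So Theorem \ref{thm:faces} gives
\[
\sum_{\XX}(-1)^{\rk\XX}t(\XX)=\sum_{\CC\in\ice\Lambda}(-1)^{|P(\CC)|}=\sum_{\WW}\ \sum_{F\text{ face of }\Theta(\WW)}(-1)^{n-\dim F}.
\]
By Euler's relation, the inner sum vanishes unless $\Theta(\WW)$ has only one face. By Proposition \ref{prop:face}, this happens exactly when $\WW$ is Serre in $\md\Lambda$, and then the inner sum is $(-1)^{\rk\WW}$. The total is thus $\sum_r(-1)^r\binom nr$, which is zero for $n>0$.

By Theorem \ref{thm:known} (1), the same computation applies to each non-zero wide subcategory in place of $\md\Lambda$. Together with $t(0)=1$, this is the recursion defining $\mu(0,-)$. The remaining assertions follow from Theorems \ref{thm:known} (4) and \ref{thm:shell}.
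\end{proof}

\begin{corollary}
The shard intersection order of every finite Weyl group is CL-shellable.
\end{corollary}
\begin{proof}
This poset is isomorphic to $\wide\Pi$ for a (generalized) preprojective algebra $\Pi$ of the same Dynkin type \cite{Tho,Eno}, and $\Pi$ is $\tau$-tilting finite \cite{Miz1,FG}.
\end{proof}

\section{Examples of stability cones and Hasse quivers}\label{sec:ex}
\subsection{Algebras with simplicial stability cones}
We call a $\tau$-tilting finite algebra \emph{simplicial} if it satisfies the conditions of Theorem \ref{thm:simplicial}. Representation-finite hereditary algebras are simplicial by \cite[Corollary 5.17]{ES}. Part (3) of the next result explains the two computations in \cite[Section 6.2]{ES}.

\begin{proposition}
Let $\Lambda$ be $\tau$-tilting finite with radical $J$.
\begin{enumerate}
\item If $\Lambda$ is simplicial, then so is every factor algebra of $\Lambda$.
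\item If $n\leq3$, then $\Lambda$ is simplicial.
\item If $J^2=0$, then $\Lambda$ is simplicial.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A semibrick over $\Lambda/I$ is a semibrick over $\Lambda$ with the same submodules. By \eqref{eq:cone}, its two stability cones agree up to a direct factor which is a linear space.

(2) Modulo its largest linear subspace, each stability cone has dimension at most two.

(3) Let $\SS$ be a semibrick, and let $e$ be an idempotent corresponding to the simple modules in the tops of its members. For $B\in\SS$, the module $BJ$ is semisimple. If $BJe\neq0$, then some member of $\SS$ has a non-zero map to $BJ\subsetneq B$, which is impossible. Also $B(1-e)\subseteq BJ$. Hence the ideal $I:=Je+(1-e)J$ annihilates $\SS$.

The radical of $\Lambda/I$ is a sum of simple modules belonging to $1-e$, and these are projective over $\Lambda/I$. So $\Lambda/I$ is hereditary. It has finitely many bricks, hence it is representation-finite and simplicial. As in (1), it follows that $\Theta(\Filt\SS)$ is simplicial.
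\end{proof}

\subsection{Examples of computations}
Let $k$ be an algebraically closed field. We write a module with a simple top and no repeated composition factors as the list of its factors, beginning with the top.

\begin{example}
For the radical square zero algebra of $1\leftarrow2\leftarrow3$, it was observed after \cite[Question 6.5]{ES} that the arrow $2\oplus21\oplus32\to21\oplus3$ changes two summands at once. Its source corresponds to $\TTT(\WW)$ for $\WW=\Filt\{21,3\}$. The cone $\Theta(\WW)$ is a ray, and this arrow is the passage from the origin to the whole ray.
\end{example}

\begin{example}
Let $\Lambda$ be the commutative square with paths $1\to2\to4$ and $1\to3\to4$. It is representation-finite. Let $P_1$ be the projective module at $1$ and put $\WW:=\add P_1$. Then $\TTT(\WW)=\add\{P_1,123,12,13,1\}$. The cone $\Theta(\WW)$ is defined by $\theta(P_1)=0$ and the non-negativity of $\theta(1)$, $\theta(12)$, $\theta(13)$ and $\theta(123)$. The only linear relation among these four values is
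\[
\theta(1)+\theta(123)=\theta(12)+\theta(13).
\]
So $\Theta(\WW)$ is a cone over a square. The $\tau$-tilting module $P(\TTT(\WW))$ has four summands, but five arrows start at it. One is of type (I), and the others end at $\add\{P_1,X,Y\}$ for $X\in\{1,123\}$ and $Y\in\{12,13\}$.
\end{example}

\begin{example}
Let $m\geq1$ and let $\Pi$ be the preprojective algebra of type $A_{m+3}$, which is $\tau$-tilting finite \cite{Miz1}. Let $X$ be the uniserial module with factors $1,2,\dots,m+2$ from the top, and $Y$ the one with factors $m+3,m+2,\dots,2$. Neither has the top of the other as a composition factor, so $\{X,Y\}$ is a semibrick. Put $\WW:=\Filt\{X,Y\}$.

Use the coordinates $h_i:=\theta(1)+\dots+\theta(i)$ on $V$. Then $X$ is semistable if and only if $h_{m+2}=0$ and $h_i\geq0$ for $i\leq m+1$. Similarly, $Y$ is semistable if and only if $h_{m+3}=h_1$ and $h_i\leq h_1$ for $2\leq i\leq m+2$. Therefore
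\[
\Theta(\WW)\cong\{(h_1,\dots,h_{m+1})\mid0\leq h_i\leq h_1\text{ for }2\leq i\leq m+1\}
\]
is the cone over an $m$-cube. By Corollary \ref{cor:count}, exactly $2^m+2$ arrows start at $M=P(\TTT(\WW))$, whereas $|M|=m+3$.
\end{example}

The last example shows that $\tau$-tilting finiteness is needed in Theorem \ref{thm:c}. For a general algebra, $\wttilt\Lambda$ is the poset of those $\CC\in\ice\Lambda$ for which both $\CC$ and $\la\CC\ra$ are functorially finite \cite[Proposition 4.9, Theorem 4.13]{ES}.

\begin{example}\label{ex:inf}
Let $\Lambda$ be given by arrows $a\colon1\to2$ and $b,c\colon2\to3$ with the relation $ac=0$. The projective module at $1$ is $123$, and it generates the sincere torsion class $\CC=\add\{123,12,1\}$. Thus $M=P(\CC)$ has three summands.

The wide subcategory $\la\add\{123,1\}\ra$ has simple objects $1$ and $23$. The latter is a simple regular Kronecker module, so this category has uniserial objects of every length. Hence it is not functorially finite \cite[Lemma 4.7]{ES}. Every other ICE-closed subcategory properly contained in $\CC$ either lies in the functorially finite torsion class $\add\{12,1\}$, or belongs to the chain $\add\{123\}\subseteq\add\{123,12\}$. So at most two arrows start at $M$ in $\Hasse(\wttilt\Lambda)$.
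\end{example}

These examples lead to the following problem.

\begin{question}
Which polytopes occur in Theorem \ref{thm:faces}? In particular, over $\tau$-tilting finite algebras, is the number of arrows starting at $M$ bounded by a function of $|M|$ alone?
\end{question}

\begin{thebibliography}{ABW}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).
\bibitem[ABW]{ABW} C. A. Athanasiadis, T. Brady, C. Watt, \emph{Shellability of noncrossing partition lattices}, Proc. Amer. Math. Soc. 135 (2007).
\bibitem[Ban]{Ban} E. Bancroft, \emph{The shard intersection order on permutations}, preprint (2011).
\bibitem[BH]{BH} E. Barnard, E. J. Hanson, \emph{Exceptional sequences in semidistributive lattices and the poset topology of wide subcategories}, arXiv:2209.11734.
\bibitem[BJ]{BJ} P. Biane, M. Josuat-Verg\`es, \emph{Noncrossing partitions, Bruhat order and the cluster complex}, Ann. Inst. Fourier 69 (2019).
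\bibitem[BW]{BW} A. Bj\"orner, M. Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. 277 (1983).
\bibitem[BM]{BM} H. Bruggesser, P. Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. 29 (1971).
\bibitem[BST]{BST} T. Br\"ustle, D. Smith, H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019).
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).
\bibitem[Eno]{Eno} H. Enomoto, \emph{From the lattice of torsion classes to the posets of wide subcategories and ICE-closed subcategories}, arXiv:2201.00595.
\bibitem[ES]{ES} H. Enomoto, A. Sakai, \emph{ICE-closed subcategories and wide $\tau$-tilting modules}, Math. Z. 300 (2022), arXiv:2010.05433.
\bibitem[FG]{FG} C. Fu, S. Geng, \emph{Tilting modules and support $\tau$-tilting modules over preprojective algebras associated with symmetrizable Cartan matrices}, Algebr. Represent. Theory 22 (2019).
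\bibitem[Gr\"u]{Gru} B. Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Springer, 2003.
\bibitem[IT]{IT} C. Ingalls, H. Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. 145 (2009).
\bibitem[Kin]{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).
\bibitem[KS]{KS} T. Kobayashi, S. Saito, \emph{When are KE-closed subcategories torsion-free classes?}, arXiv:2309.01044.
\bibitem[M\v S]{MS} F. Marks, J. \v S\v tov\'i\v cek, \emph{Torsion classes, wide subcategories and localisations}, Bull. Lond. Math. Soc. 49 (2017).
\bibitem[Mi1]{Miz1} Y. Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. 277 (2014).
\bibitem[Mi2]{Miz2} Y. Mizuno, \emph{Shard theory for $g$-fans}, Int. Math. Res. Not. (2024).
\bibitem[Pet]{Pet} T. K. Petersen, \emph{On the shard intersection order of a Coxeter group}, SIAM J. Discrete Math. 27 (2013).
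\bibitem[Rea]{Rea} N. Reading, \emph{Noncrossing partitions and the shard intersection order}, J. Algebraic Combin. 33 (2011).
\bibitem[Rin]{Rin} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976).
\bibitem[Tho]{Tho} H. Thomas, \emph{Stability, shards, and preprojective algebras}, Contemp. Math. 705 (2018).
\bibitem[Yur]{Yur} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. 23 (2018).
\end{thebibliography}
\end{document}
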